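\documentclass[12pt]{amsart}
\usepackage{amsmath,amscd,amssymb,mathrsfs}
\newcommand{\D}{{\mathscr D}}
\newcommand{\Hc}{{\mathscr H}}
\newcommand{\I}{{\mathscr I}}
\newcommand{\Lc}{{\mathscr L}}
\newcommand{\M}{{\mathscr M}}
\newcommand{\Nc}{{\mathscr N}}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\Pc}{{\mathscr P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Kb}{{\bf K}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\MHM}{{\rm MHM}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\dd}{\partial}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\mopl}{\hbox{$\bigoplus$}}
\newcommand{\msum}{\hbox{$\sum$}}
\newcommand{\mwedge}{\hbox{$\bigwedge$}}
\newcommand{\simto}{\buildrel\sim\over\longrightarrow}
\newcommand{\bs}{\par\bigskip}
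\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\bsn}{\par\bigskip\noindent}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\skn}{\par\smallskip\noindent}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\large Koszul Complexes of Symbols and Pullbacks of Hodge Modules}
\bs\bs
\vbox{\noindent\narrower\smaller
{\bf Abstract.} We give a short proof of the theorem of Chen, Dirks and Saito which computes the pullbacks of a mixed Hodge module to a smooth subvariety, with their Hodge and weight filtrations, from the $V$-filtration. The main step is a degree bound for one Koszul complex, formed with the normal coordinates and the symbols of the normal derivatives together. This bound follows from the axioms in codimension one, and it treats both pullback functors at once.}
\bs\bs
\centerline{\bf Introduction}
\bsn
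Let $i:Z\hookrightarrow X$ be a closed embedding of codimension $r$ between smooth complex algebraic varieties. When $r=1$, the pullbacks $i^!\M$ and $i^*\M$ of a mixed Hodge module are given by two graded pieces of the $V$-filtration and the maps between them. Chen and Dirks \cite{CD} extended this description to all $r$ when $Z$ has global equations. Chen, Dirks and Saito \cite{CDS} removed that hypothesis and shortened the proof considerably. The purpose of this note is to give a simpler proof of their result.
\sk
We begin with a vector bundle $\pi:E\to Z$ of rank $r$. Let $\si:Z\hookrightarrow E$ be the zero section, $\Nc^*$ its conormal sheaf, and $\te$ the Euler field. For $\M\in\MHM(E)$ with underlying bifiltered left $\D_E$-module $(M;F,W)$, let $M_\al\subset\pi_*M$ consist of the sections killed by a power of $\te-\al+r$. We call them {\it homogeneous of degree $\al$}. As in \cite{CDS}, $\M$ is called {\it monodromical} if
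$$\pi_*F_pM=\mopl_{\al\in\Q}\,F_pM_\al\quad(p\in\Z),\qquad F_pM_\al:=M_\al\cap\pi_*F_pM.\leqno(1)$$
Every $\te$-stable subsheaf of $\pi_*M$, for example $\pi_*W_kM$, is then graded. The operator $N$ which acts on $M_\al$ as $\te-\al+r$ is $\D_E$-linear, and it is nilpotent because $M$ is coherent.
\sk
A local trivialization of $E$ gives fiber coordinates $t_1,\dots,t_r$, vector fields $\dd_1,\dots,\dd_r$, and a basis $dt_1,\dots,dt_r$ of $\Nc^*$. Let $\iota_a$ be the contraction with $\dd_a$. For $\al\in\Q$ one has two filtered Koszul complexes in degrees $0\les j\les r$:
$$\aligned F_pK^{!,j}(M)_\al&=\mwedge^{r-j}\Nc^*\otimes_{\OO_Z}F_{p+r}M_{\al+j},& d^!&=\msum_a\,\iota_a\otimes t_a,\\
F_pK^{*,j}(M)_\al&=\mwedge^{j}\Nc^*\otimes_{\OO_Z}F_{p+j}M_{\al+r-j},\quad& d^*&=\msum_a\,(dt_a\wedge)\otimes\dd_a.\endaligned\leqno(2)$$
As complexes of $\OO_Z$-modules they do not depend on the trivialization. Each trivialization makes them locally into complexes of filtered $\D_Z$-modules. We say that a complex is {\it filtered acyclic} if every $F_p$ is acyclic. All our Hodge filtrations are bounded below, so it is equivalent that every $\Gr^F_p$ be acyclic.
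\sk
The next two statements contain Theorems 1 and 2 and assertions (7)--(9) of \cite{CDS}.
\msn
{\bf Theorem 1.} {\it Let $\M$ be a monodromical mixed Hodge module on $E$.
\skn
{\rm(a)} Both complexes in $(2)$ are acyclic for $\al\ne0$. Moreover $K^!(M)_\al$ is filtered acyclic for $\al>0$, and $K^*(M)_\al$ is filtered acyclic for $\al<0$.
\skn
{\rm(b)} The complexes $K^!(M)_0$ and $K^*(M)_0[r]$ are strict for $F$. The action of $\D_Z$ on their cohomology sheaves is independent of the trivialization, and there are isomorphisms of filtered $\D_Z$-modules, functorial in $\M$,
$$\Hc^jK^!(M)_0\cong H^j\si^!\M,\qquad\Hc^j\bigl(K^*(M)_0[r]\bigr)\cong H^j\si^*\M.\leqno(3)$$
{\rm(c)} The relative monodromy filtration $W'$ of $N$ on $(M_\al,W)$ exists and equals $W$. Under $(3)$, the piece $W_{k+j}$ of the right-hand side corresponds to the image of $\Hc^jK^!(W'_kM)_0$, respectively of $\Hc^j\bigl(K^*(W'_kM)_0[r]\bigr)$.}
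\msn
{\bf Theorem 2.} {\it Let $i:Z\hookrightarrow X$ be as above, with normal bundle $E$. Let $\M\in\MHM(X)$, and let $V$ be the $V$-filtration of $M$ along $Z$. Then the Verdier specialization $\M'=\Sp\,\M\in\MHM(E)$ is monodromical, with
$$(M'_\al,F)=\Gr_V^\al(M,F)\quad(\al\in\Q),\leqno(4)$$
and its weight filtration is the relative monodromy filtration $W'$ of $\te-\al+r$ on $\Gr_V^\al(M,W)$. In $D^b\MHM(Z)$ one has
$$i^!\M\cong\si^!\M',\qquad i^*\M\cong\si^*\M'.\leqno(5)$$
Consequently the complexes $K^!(M')_0$ and $K^*(M')_0[r]$, formed from the $\Gr_V^\al(M,F)$, are strict. Their $j$-th cohomology sheaves, with the weight filtration induced by $W'$ and shifted by $j$ as in Theorem~$1${\rm(c)}, are the bifiltered $\D_Z$-modules underlying $H^ji^!\M$ and $H^ji^*\M$.}
\ms
Our proof rests on the following observation. Assume that $E$ is trivial. On $\Gr^FM$ the coordinates $t_a$ commute with the symbols $\xi_a$ of the $\dd_a$, so we can take the Koszul complex of all $2r$ operators:
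$$S(M):=\mwedge(e_1,\dots,e_r,f_1,\dots,f_r)\otimes_\C\pi_*\Gr^FM,\qquad de_a=t_a,\quad df_a=\xi_a.\leqno(6)$$
Give $\Gr^F_pM_\al$, $e_a$, $f_a$ the bidegrees $(p,\al)$, $(0,1)$, $(1,-1)$. Then $S(M)$ is a direct sum of subcomplexes $S(M)_{p,\al}$. Put $S(M)_\al:=\mopl_p\,S(M)_{p,\al}$. We write $\M(*t_a)$ and $\M(!t_a)$ for the $*$-extension and the $!$-extension of $\M|_{\{t_a\ne0\}}$.
\msn
{\bf Proposition 1.} {\it Let $\M$ be a monodromical mixed Hodge module on $Z\times\C^r$. If $S(M)_\al$ is not acyclic, then
$$0\les\al\les r.\leqno(7)$$
The upper bound is strict if $\M=\M(*t_a)$ for some $a$, and the lower bound is strict if $\M=\M(!t_a)$ for some $a$.}
\ms
The two bounds give the two filtered acyclicities in Theorem~1(a). The strict bounds show that the complexes of degree $0$ kill the localizations, and (b) is a formal consequence of this. In particular strictness needs no separate argument. Part (c) follows from the functoriality in (b) and the contraction of $E$ onto $Z$.
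\sk
The reduction to the monodromical case, and the induction on $r$ by means of the $V$-filtration along $t_r$, are taken from \cite{CDS}. There the induction is applied to $K^!$ and $K^*$ separately. For $K^*$ infinitely many graded pieces of that filtration must be controlled, which requires a finiteness theorem and an adic completion. In $S(M)$, the operator $t_r$ cancels one end of the filtration and $\xi_r$ cancels the other, so this problem does not arise. We also do not need three other ingredients of \cite{CDS}: the general hyperplane and Whitney stratification used for strictness, the blow-up and decomposition theorem used for weights, and the flat and injective resolutions used to glue the $\D_Z$-module structures. The later extension to weighted $V$-filtrations in \cite{CDO} takes the theorem of \cite{CD}, \cite{CDS} as an input. No result of these three papers is used below.
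\sk
Complexes of localizations define the pullback functors in \cite{mhm}, and \v Cech complexes also appear in \cite{CD}. Controlling weights by a contracting action is a well-known method, see \cite{Spr}, \cite{Br}. The form of (7) was suggested by the grade restriction windows of geometric invariant theory \cite{HL}, although that theory is not used.
\sk
Section 1 states the standard facts that we need about hypersurfaces and specialization. Section 2 contains the proofs and an example.
\bs\bs
\vbox{\centerline{\bf 1. Hypersurfaces and specialization}
\bsn
This section lists the foundational results on which the proofs depend.}
\bsn
{\bf 1.1.~Mixed Hodge modules and hypersurfaces.} We use the following general properties from \cite{mhp} and \cite[\S4]{mhm}. Morphisms of mixed Hodge modules are strict for $F$. Hence $\M\mapsto F_pM$ is an exact functor, and any complex of mixed Hodge modules is strict for $F$. An object of $D^b\MHM$ vanishes if its underlying $\Q$-complex does. The functors $f^*,f_!$ preserve complexes of weight $\les k$, and $f^!,f_*$ preserve those of weight $\ges k$, see \cite[(4.5.2)]{mhm}. Here a complex has weight $\les k$ if each $H^j$ has weights $\les k+j$, and likewise for $\ges k$.
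\sk
The $V$-filtration along a smooth subvariety $\{x_1=\dots=x_r=0\}$ is decreasing, exhaustive, and indexed discretely and left-continuously by $\Q$. It is the unique such filtration which is good with respect to the filtration $V$ of $\D_X$ and for which $\msum_a\,x_a\dd_{x_a}-\al+r$ is nilpotent on $\Gr_V^\al M$, see \cite[1.1]{BMS}.
\sk
Now let $t$ be a member of a coordinate system on $X$. Let $V$ be the filtration along $H=\{t=0\}$, and let $\kappa:X\setminus H\hookrightarrow X$ be the inclusion. By the definition of mixed Hodge modules (\cite[3.2.1]{mhp}, \cite[\S2]{mhm}), one has
$$t:F_pV^\be M\simto F_pV^{\be+1}M\qquad(\be>0),\leqno(1.1.1)$$
$$\dd_t:F_p\Gr_V^{\be+1}M\simto F_{p+1}\Gr_V^\be M\qquad(\be<0).\leqno(1.1.2)$$
For $\be>0$, the sheaf $V^\be M$ embeds in $\kappa_*\kappa^*M$ and depends only on $\kappa^*M$. By \cite[3.2.2--3]{mhp},
$$F_pV^\be M=V^\be M\cap\kappa_*\kappa^*F_pM\qquad(\be>0),\leqno(1.1.3)$$
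$$F_pM=\msum_{k\ges0}\,\dd_t^k\,F_{p-k}V^0M.\leqno(1.1.4)$$
\sk
The filtered $\D_H$-modules $\mopl_{\be\in(0,1]}\Gr_V^\be(M,F)$ and $\Gr_V^0(M,F[-1])$ underlie the mixed Hodge modules $\psi_t\M$ and $\varphi_{t,1}\M$. By (1.1.1--2), every $\Gr_V^\be(M,F)$ with $\be\in\Q$ is therefore, up to a shift of $F$, a direct summand of one of these two filtered $\D_H$-modules. The maps $t:\Gr_V^0M\to\Gr_V^1M$ and $\dd_t:\Gr_V^1M\to\Gr_V^0M$ underlie, up to sign, the morphisms Var and can of mixed Hodge modules.
\sk
The functors $\M(*t):=\kappa_*\kappa^*\M$ and $\M(!t):=\kappa_!\kappa^*\M$ are exact on $\MHM(X)$. The morphism Var is bijective for the first, and can is bijective for the second \cite[\S2]{mhm}. These bijections are filtered isomorphisms by strictness. Hence
$$\aligned&\hbox{(1.1.1) holds also for $\be=0$ if $\M=\M(*t)$,}\\&\hbox{(1.1.2) holds also for $\be=0$ if $\M=\M(!t)$.}\endaligned\leqno(1.1.5)$$
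For a bounded complex $\Pc$ of mixed Hodge modules, consider the mapping cones
$$\Gamma^!_t\Pc:=C\bigl(\Pc\to\Pc(*t)\bigr)[-1],\qquad\Gamma^*_t\Pc:=C\bigl(\Pc(!t)\to\Pc\bigr).$$
If $i$ is the embedding of $\{t_1=\dots=t_r=0\}$, then the localization triangles \cite[4.4]{mhm} give isomorphisms in $D^b\MHM(X)$
$$\Gamma^!_{t_1}\cdots\Gamma^!_{t_r}\Pc\cong i_*i^!\Pc,\qquad\Gamma^*_{t_1}\cdots\Gamma^*_{t_r}\Pc\cong i_*i^*\Pc.\leqno(1.1.6)$$
\msn
{\bf 1.2.~Specialization to the normal bundle.} Let $\I$ be the ideal of $Z$ in $X$, with $\I^k=\OO_X$ for $k\les0$. In the variety ${\rm Spec}_X\bigl(\mopl_{k\in\Z}\,\I^{-k}u^k\bigr)$, the divisor $\{u=0\}$ is the normal bundle $E$, and its complement is $X\times\C^*$. For $\M\in\MHM(X)$, let $\widetilde\M$ be the $*$-extension of the module ${\rm pr}^*\M[1]$ on $X\times\C^*$, and put $\Sp\,\M:=\psi_u\widetilde\M$. This is an exact functor which lifts Verdier's specialization of $\Q$-complexes, and $\Sp\circ i_*=\si_*$, see \cite[2.30]{mhm}.
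\sk
As a sheaf on $X$, the module $\widetilde M$ is $M[u,u^{-1}]$. By \cite[1.3]{BMS}, its $V$-filtration along $u=0$ is $V^\be\widetilde M=\mopl_k\,V^{\be+r-1-k}M\,u^k$, where the filtration on the right is the one along $Z$. On $X\times\C^*$ the Hodge filtration is $F_pM[u,u^{-1}]$. So (1.1.3) gives
$$F_pV^\be\widetilde M=\mopl_k\,F_pV^{\be+r-1-k}M\,u^k\qquad(\be>0).$$
Taking graded pieces and summing over $\be\in(0,1]$, we obtain
$$\pi_*(\Sp\,M,F)=\mopl_{\al\in\Q}\,\Gr_V^\al(M,F).\leqno(1.2.1)$$
Choose local coordinates $x_a,z_l$ on $X$ such that $Z=\{x=0\}$. Then $t_a=x_a/u$, $z_l$, $u$ are coordinates along $E$. In these coordinates $\dd_a=u\dd_{x_a}$, the $\dd_{z_l}$ are unchanged, and $u\dd_u$ acts on $Mu^k$ as $\te+k$, where $\te=\msum_a\,t_a\dd_a=\msum_a\,x_a\dd_{x_a}$. Thus (1.2.1) is linear over $\pi_*\D_E=\Gr_V\D_X$. It follows that $\Sp\,\M$ is monodromical and that (4) holds.
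\sk
On the summand with $\al=\be+r-1-k$, the nilpotent operator $\dd_uu-\be$ of $\psi_u$ equals $\te-\al+r$. By the definition of weights on nearby cycles \cite[\S2]{mhm}, the weight filtration of $\Sp\,\M$ is therefore the relative monodromy filtration of $\te-\al+r$ on $\Gr_V^\al(M,W)$.
\sk
Suppose that $X=E$ and that $\M$ is monodromical. Locally on $Z$, the module $M$ has finitely many homogeneous generators. So the filtration by the $\mopl_{\ga\ges\al}M_\ga$ is good, and is the $V$-filtration along $Z$. By (1) and (1.2.1), there is then a functorial isomorphism of filtered $\D_E$-modules
$$(\Sp\,M,F)=(M,F).\leqno(1.2.2)$$
\sk
Finally we need two topological facts. First, for $A\in D^b_c(X,\Q)$ the cohomology sheaves of $\Sp\,A$ are locally constant on the $\C^*$-orbits, and
$$\si^*\Sp\,A\cong i^*A,\qquad\si^!\Sp\,A\cong i^!A,\leqno(1.2.3)$$
see \cite{Ve} and compare \cite[Thm.\,4.2.3]{KS}. Second, if the cohomology sheaves of $B\in D^b_c(E,\Q)$ are locally constant on the orbits, then the natural maps $\si^!B\to\pi_!B$ and $\pi_*B\to\si^*B$ are isomorphisms \cite[Prop.\,3.7.5]{KS}. By (1.2.2) and the first fact, this applies to the $\Q$-complex of any monodromical $\M$. The two maps come from adjunction, so they exist in $D^b\MHM(Z)$. We conclude that
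$$\si^!\M\simto\pi_!\M,\qquad\pi_*\M\simto\si^*\M\qquad\hbox{for monodromical }\M.\leqno(1.2.4)$$
\bs\bs
\vbox{\centerline{\bf 2. Proofs of the theorems}
\bsn
We first establish the degree bound and then deduce both theorems from it. Since $\pi$ is affine, we identify quasi-coherent sheaves on $E$ with their direct images on $Z$.}
\bsn
{\bf 2.1.~Proof of Proposition 1.} We use induction on $r$. For $r=0$ we have $\te=0$, so $M=M_0$ and there is nothing to prove. Let $r\ges1$. For the last assertion we renumber the coordinates so that $a=r$. Write $t=t_r$ and $\xi=\xi_r$, and let $V$ be the filtration along $H=\{t=0\}=Z\times\C^{r-1}$.
\sk
Each $V^\be M$ is stable under $\te$. Hence it is graded, and so is $F_pV^\be M$. The Euler field of $H$ is $\te-t\dd_t$, and $t\dd_t-\be+1$ is nilpotent on $\Gr_V^\be M$. Therefore
$$\Gr_V^\be(M_\al)=(\Gr_V^\be M)_{\al-\be},\leqno(2.1.1)$$
where the degree on the right is taken on the bundle $H$ of rank $r-1$. In particular $\psi_t\M$ and $\varphi_{t,1}\M$ are monodromical. By 1.1 and the inductive hypothesis, for every $\be\in\Q$,
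$$S(\Gr_V^\be M)_\ga\ \hbox{ is acyclic unless }\ 0\les\ga\les r-1.\leqno(2.1.2)$$
\sk
Let $R^\be$ be the Koszul complex of the operators $t_a,\xi_a$ $(a<r)$ on $\Gr^FV^\be M$, so that $R^\be/R^{>\be}=S(\Gr_V^\be M)$. Define a graded subcomplex $V^\be S$ of $S:=S(M)$ as the total complex of the square
$$\begin{CD}e_rf_r\,R^\be@>{t}>>f_r\,R^{\be+1}\\@V{\xi}VV@VV{\xi}V\\e_r\,R^{\be-1}@>{t}>>R^\be\end{CD}\leqno(2.1.3)$$
This is a discrete exhaustive filtration of $S$, and it has three properties.
\skn
(i) {\it $V^\be S$ is acyclic for $\be>1$.} Both horizontal maps are bijective by (1.1.1).
\skn
(ii) {\it $\Gr_V^\be S$ is acyclic for $\be<0$.} Both vertical maps become bijective on the graded pieces by (1.1.2).
\skn
(iii) {\it $\Gr_V^\be S_\al$ is acyclic unless $0\les\al-\be\les r-1$.} At each corner of the square, the degree of the monomial in $e_r,f_r$ and the index of $R$ add up to $\be$. By (2.1.1), the four corners of $\Gr_V^\be S_\al$ are thus complexes $S(\Gr_V^{\be'}M)_{\al-\be}$ with $\be'\in\{\be-1,\be,\be+1\}$. So (2.1.2) applies.
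\sk
Assume that $S_\al$ is not acyclic. By (i), neither is $S_\al/V^{>1}S_\al$. This quotient is an increasing union of finite extensions of the $\Gr_V^\be S_\al$ with $\be\les1$, so one of these is not acyclic. For this $\be$, properties (ii) and (iii) give
$$0\les\be\les1,\qquad\be\les\al\les\be+r-1,$$
which proves (7). If $\M=\M(*t)$, then (i) holds also for $\be=1$ by (1.1.5). Using $S_\al/V^1S_\al$ we then get $\be<1$, so $\al<r$. If $\M=\M(!t)$, then (ii) holds also for $\be=0$ by (1.1.5). Then $\be>0$, so $\al>0$. Proposition~1 is proved.
\msn
{\bf 2.2.~Proof of Theorem 1.} (a) The two complexes in (2) have the same terms $\mwedge^j\Nc^*\otimes M_{\al+r-j}$, in opposite order. On such a term
$$d^!d^*+d^*d^!=\te+j=\al+N.$$
For $\al\ne0$ this is an automorphism of either complex which is homotopic to zero. So both complexes are acyclic.
\sk
The filtered assertions are local on $Z$, and we may assume that $E$ is trivial. We prove at the same time that, for monodromical $\M$,
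$$\aligned&\hbox{$K^!(M)_0$ is filtered acyclic if $\M=\M(*t_a)$ for some $a$,}\\&\hbox{$K^*(M)_0$ is filtered acyclic if $\M=\M(!t_a)$ for some $a$.}\endaligned\leqno(2.2.1)$$
Filter $S(M)_{p+r,\al+r}$ by the degree $k$ in $f_1,\dots,f_r$, and filter $S(M)_{p+r,\al}$ by the degree $k$ in $e_1,\dots,e_r$. Comparing (2) with (6), we see that the $k$-th graded piece is, up to a shift of complexes, a direct sum of $\binom rk$ copies of
$$\Gr^F_{p-k}K^!(M)_{\al+k},\qquad\hbox{respectively}\qquad\Gr^F_pK^*(M)_{\al-k}.\leqno(2.2.2)$$
\sk
Suppose that $\Gr^F_pK^!(M)_\al$ is not acyclic for some $p$ and some $\al>0$ (or $\al\ges0$, if $\M=\M(*t_a)$). As $F$ is bounded below, we can choose such a pair with $p$ minimal. The complexes on the left of (2.2.2) are then acyclic for $k>0$. Hence $S(M)_{p+r,\al+r}$ is not acyclic, contrary to Proposition~1.
\sk
Suppose next that $\Gr^F_pK^*(M)_\al$ is not acyclic for some $p$ and some $\al<0$ (or $\al\les0$, if $\M=\M(!t_a)$). Since $F_pM$ is a coherent graded $\OO_Z[t_1,\dots,t_r]$-module, we have $F_pM_\ga=0$ for $\ga\ll0$. After lowering $\al$ by an integer, we may therefore assume that the complexes on the right of (2.2.2) are acyclic for $k>0$. Hence $S(M)_{p+r,\al}$ is not acyclic, again contrary to Proposition~1. This proves (a) and (2.2.1).
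\ms
(b) Let $E$ be arbitrary again. We extend the Koszul complexes to all bounded complexes $\Pc$ in $\MHM(E)$, monodromical or not, by taking the total complexes
$$\Kb^!(\Pc):=K^!(\Sp\,P)_0,\qquad\Kb^*(\Pc):=K^*(\Sp\,P)_0[r].$$
For a monodromical module these are the complexes of the theorem, by (1.2.2). The functors $\M\mapsto F_p(\Sp\,M)_\al$ are exact. So $\Kb^!$ and $\Kb^*$ are triangulated functors from $D^b\MHM(E)$ to the filtered derived category $D^bF(\OO_Z)$. We claim that
$$\Kb^!(\si_*\Lc)=(L,F)=\Kb^*(\si_*\Lc)\qquad\hbox{for }\Lc\in D^b\MHM(Z),\leqno(2.2.3)$$
$$\Kb^!(\Pc)=0\ \hbox{ if }\ \si^!\Pc=0,\qquad\Kb^*(\Pc)=0\ \hbox{ if }\ \si^*\Pc=0.\leqno(2.2.4)$$
\sk
For a module $\Lc$ on $Z$, the direct image $\si_*L$ is locally $L[\dd_1,\dots,\dd_r]$. It is monodromical, it vanishes in positive degrees, and $F_{p+r}(\si_*L)_0=(\mwedge^r\Nc^*)^{-1}\otimes F_pL$. So each of the two Koszul complexes has only one nonzero term, namely $(L,F)$. This gives (2.2.3).
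\sk
Assertion (2.2.4) is local on $Z$, so we may assume that $E$ is trivial. Suppose $\si^!\Pc=0$. Then $\Pc':=\Sp\,\Pc$ has monodromical terms, and $\si^!\Pc'=0$ by (1.2.3). By Lemma~2.2 below, each operation $\Gamma^!_{t_a}$ preserves complexes with monodromical terms. By (2.2.1), it does not change $K^!(\,\cdot\,)_0$ up to filtered quasi-isomorphism. Hence
$$K^!(\Gamma^!_{t_1}\cdots\Gamma^!_{t_r}P')_0\longrightarrow K^!(P')_0=\Kb^!(\Pc)$$
is a filtered quasi-isomorphism. The complex of mixed Hodge modules $\Gamma^!_{t_1}\cdots\Gamma^!_{t_r}\Pc'$ is acyclic by (1.1.6), so the source is filtered acyclic. This proves the first half of (2.2.4). If $\si^*\Pc=0$, the same reasoning applies to the map $K^*(P')_0\to K^*(\Gamma^*_{t_1}\cdots\Gamma^*_{t_r}P')_0$ and gives the second half.
\sk
Now consider the adjunction morphisms $\si_*\si^!\M\to\M$ and $\M\to\si_*\si^*\M$. Their cones are killed by $\si^!$ and $\si^*$ respectively. By (2.2.3--4), they induce isomorphisms in $D^bF(\OO_Z)$, functorial in $\M$,
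$$(\si^!\M,F)\simto K^!(M)_0,\qquad K^*(M)_0[r]\simto(\si^*\M,F).\leqno(2.2.5)$$
Here $(\si^!\M,F)$ and $(\si^*\M,F)$ are the filtered complexes underlying complexes of mixed Hodge modules. They are strict, and hence so are the Koszul complexes. Taking cohomology gives (3) as global isomorphisms of filtered $\OO_Z$-modules.
\sk
Given a trivialization of $E$ over an open set $U\subset Z$, the restrictions to $U$ of the functors $\Kb^!,\Kb^*$ and of the identifications (2.2.3) lift to $D^bF(\D_U)$. So (3) is $\D_U$-linear for the action defined by {\it any} trivialization. These actions therefore all coincide on cohomology, and (b) follows.
\ms
(c) The equality $W'=W$ is shown in Remark~2.2 below. The modules $W_k\M$ and $\M/W_k\M$ are monodromical, since $W_kM$ is graded. By (1.2.4) and the weight estimates in 1.1, the complex $\si^!W_k\M\cong\pi_!W_k\M$ has weight $\les k$, while $\si^!(\M/W_k\M)$ has weight $\ges k+1$. In the exact sequence
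$$H^j\si^!W_k\M\to H^j\si^!\M\to H^j\si^!(\M/W_k\M),$$
the first term thus has weights $\les k+j$ and the last has weights $>k+j$. So the image of the first map is $W_{k+j}H^j\si^!\M$. The same conclusion holds for $\si^*$, because $\si^*W_k\M$ has weight $\les k$ and $\si^*(\M/W_k\M)\cong\pi_*(\M/W_k\M)$ has weight $\ges k+1$. Applying the functoriality of (3) to $W_k\M\hookrightarrow\M$, we obtain (c). Theorem~1 is proved.
\msn
{\bf Lemma 2.2.} {\it If $\M$ is monodromical on $Z\times\C^r$ and $t=t_a$, then $\M(*t)$ and $\M(!t)$ are monodromical.}
\msn
{\it Proof.} Let $P$ be $M(*t)$ or $M(!t)$, and let $V$ be the filtration along $t=0$. We must show that $F_pP$ is spanned by homogeneous sections. For $\be>0$, the adjunction morphism identifies $(V^\be P,F)$ with $(V^\be M,F)$ by (1.1.3), and it commutes with $\te$. As noted in 2.1, $F_pV^\be M$ is spanned by homogeneous sections. By (1.1.5) we have, in the two cases respectively,
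$$F_pV^0P=t^{-1}F_pV^1P,\qquad F_pV^0P=F_pV^{>0}P+\dd_tF_{p-1}V^1P.$$
The operators $t^{-1}$ and $\dd_t$ preserve homogeneity, so the assertion follows from (1.1.4).
\msn
{\bf Remark 2.2.} For monodromical $\M$, the filtration $W'$ exists by 1.2: it is the weight filtration of $\Sp\,\M$, transported by (1.2.2). The $\D_E$-module $\Gr^W_kM$ is semisimple. This follows from the decomposition of pure Hodge modules by strict support \cite{mhp} and the semisimplicity of the monodromy of polarizable variations of Hodge structure \cite[\S1]{De}. Every $\D_E$-submodule is graded, hence stable under $N$, and a nilpotent endomorphism of a simple module vanishes. Thus $N=0$ on $\Gr^W_kM$. So the filtration induced by $W'$ on $\Gr^W_kM$ jumps only at $k$, which means that $W'=W$.
\msn
{\bf 2.3.~Proof of Theorem 2.} The assertions preceding (5) were shown in 1.2. Let $\Pc$ be the cone of $i_*i^!\M\to\M$. Then $i^!\Pc=0$, so $\si^!\Sp\,\Pc=0$ by (1.2.3). Applying $\si^!\circ\Sp$ and using $\Sp\circ i_*=\si_*$, we get $i^!\M\simto\si^!\M'$. In the same way $\M\to i_*i^*\M$ gives $\si^*\M'\simto i^*\M$. This is (5). The remaining assertions follow by applying Theorem~1 to $\M'$.
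\msn
{\bf 2.4.~Example.} Let $Z$ be a point and $r=1$. For $M=\C[t]$, the module $\Gr^FM=\C[t,\xi]/(\xi)$ is generated in degree $1$. So $S(M)_\al$ has cohomology for both $\al=0$ and $\al=1$, and the bounds in (7) are attained.
\sk
For $M(*t)$ and $M(!t)$, the associated graded module is $\C[t,\xi]/(t\xi)$, generated in degree $0$ and in degree $1$ respectively. The relation $t\xi$ has degree $0$. So the cohomology of $S$ lies in $\al=0$ in the first case and in $\al=1$ in the second, as Proposition~1 predicts.
\bs
\end{document}
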